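\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title{A lower bound for the slopes of Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nontrivial relatively minimal Lefschetz fibration of genus $g\geq 2$ over the two-sphere has slope greater than $1$. Hence, in every genus, the infimum of the slopes lies between $1$ and $2$. For $g\geq 3$ and every integer $k\geq 3g$, we also construct a minimal simply connected genus-$g$ Lefschetz fibration with $\chi_f=k$ and slope $2+(6g-12)/k$.
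\end{abstract}

\maketitle

\section{Introduction}

Lefschetz fibrations over the two-sphere translate questions about symplectic $4$-manifolds into questions about products of positive Dehn twists~\cite{Do,GS}. Let $f:X\to\Sp^2$ be a nontrivial relatively minimal Lefschetz fibration of genus $g\geq 2$, and put
\[
K_f^2=c_1^2(X)+8(g-1),\qquad \chi_f=\chi_h(X)+g-1 .
\]
The \textit{slope} of $f$ is $\lambda_f=K_f^2/\chi_f$. We write $m_\lambda(g)$ for the infimum of the slopes in genus $g$.

Holomorphic fibrations satisfy $\lambda_f\geq 4-4/g$ by Xiao~\cite{Xi} and Cornalba--Harris~\cite{CH}, and Monden~\cite{Mo} showed that smooth ones need not. \c{C}engel and Korkmaz~\cite{CK} constructed, for every $g\geq3$, minimal simply connected examples whose slopes decrease to $2$, and conjectured that $m_\lambda(g)=2$. Altun\"oz and \c{C}engel later realized every rational slope in $(2,8)$ in large genus~\cite{AC1}, and obtained slopes near $2$ with prescribed fundamental group~\cite{AC2}. All of this work bounds $m_\lambda(g)$ from above. In the other direction, the best general estimate known to us is Stipsicz's inequality $K_f^2\geq 4g-4$~\cite{St}. It makes each slope positive, but it does not keep the slopes away from $0$, because $\chi_f$ is unbounded in a fixed genus.

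The main result of this paper is that every Lefschetz fibration as above satisfies
\[
K_f^2\geq \chi_f+1,\qquad\text{so that}\qquad 1\leq m_\lambda(g)\leq 2 .
\]
Thus the constant $2$ of~\cite{CK} is optimal up to a factor of two, uniformly in $g$. We also sharpen the construction of~\cite{CK}. There the excess $K_f^2-2\chi_f$ grows like $\sqrt{\chi_f}$, whereas we realize every value $\chi_f\geq 3g$ with the constant excess $6g-12$. We do not decide whether $m_\lambda(g)=2$. We do show that, for $g\geq 3$, this conjecture is equivalent to the apparently stronger inequality $K_f^2\geq 2\chi_f+2$. The precise statements are in Section~\ref{sec:results}.

The lower bound is proved as follows. Evaluate the Donaldson series of $X$ on multiples of the fiber, and take the coefficient of the highest exponential. After a normalization, this number is multiplicative under fiber sums, and it doubles when the four boundary twists of a lantern are replaced by the three interior ones. A presentation of the mapping class group and the Donaldson series of one elliptic surface then force it to be $2^{K_f^2-\chi_f}$. On the other hand, it is a combination of boundedly many instanton counts, so its denominator is bounded in terms of $g$. If $K_f^2$ were smaller than $\chi_f$, iterated fiber sums would produce arbitrarily small positive numbers with bounded denominator.

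The closest precedent for this argument is Sivek's use of Mu\~noz's gluing formula to prove that Lefschetz fibrations have nonzero Donaldson invariants~\cite{Si,Mu}. The value we find for the coefficient is the one predicted by Witten~\cite{Wi}. The significance of the number $c_1^2-\chi_h$ for geography was pointed out by Mari\~no, Moore and Peradze~\cite{MMP}. Their conjecture and Witten's were derived by Feehan and Leness from a hypothesis on gluing $SO(3)$ monopoles~\cite{FL}. We use neither conjecture nor that hypothesis.

\section{Preliminaries and Notations}

From now on $g\geq 3$, unless stated otherwise. All Lefschetz fibrations have base $\Sp^2$ and are relatively minimal. They are also nontrivial, except for the one attached to the empty word below.

\subsection{Mapping class groups}
Let $\Sigma_g$ be the closed oriented surface of genus $g$, with mapping class group $\Mod(\Sigma_g)$. Curves are simple, closed and essential, and are taken up to isotopy. As in~\cite{CK}, a curve is named by a lowercase letter, its positive Dehn twist by the matching capital, and $U^\phi$ stands for $\phi U\phi^{-1}$. Fix a maximal chain $c_1,\ldots,c_{2g+1}$. We use the following relations.

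\begin{itemize}
\item \textbf{Conjugation relation.} If $\phi(a)=b$, then $A^\phi=B$.
\item \textbf{Lantern relation.} If $a_1,a_2,a_3,a_4$ bound a four-holed sphere, then it contains curves $b_1,b_2,b_3$ with
\[
A_1A_2A_3A_4=B_1B_2B_3 .
\]
\item \textbf{Chain relations.} Let $s$ be the boundary of a regular neighborhood of $c_1\cup c_2$, and $d\cup e$ that of $c_1\cup c_2\cup c_3$. Then
\[
(C_1C_2)^6=S,\qquad (C_1C_2C_3)^4=DE .
\]
\item \textbf{Hyperelliptic relation.} The word
\[
h_g=(C_1\cdots C_{2g}C_{2g+1}^2C_{2g}\cdots C_1)^2
\]
represents the identity.
\end{itemize}

\begin{theorem}[Gervais~\cite{Ge}, Luo~\cite{Lu}]\label{thm:pres}
The group $\Mod(\Sigma_g)$ has a presentation whose generators are all Dehn twists and whose relations are the conjugation relations between twists, the lantern relations, and the conjugates of $(C_1C_2)^6=S$.
\end{theorem}

Every separating curve $c$ occurs as the curve $a_1$ of a lantern whose other six curves are nonseparating. Indeed, one side of $c$ has genus at least $2$, and we can place the four-holed sphere in that side so that its complement there is connected. We call this a \textit{standard lantern at $c$}.

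\subsection{Lefschetz fibrations}
A \textit{positive word} is a word in positive Dehn twists, and a \textit{positive relator} is one that represents the identity. A positive relator $W$ of length $n$ determines a Lefschetz fibration on a $4$-manifold $X_W$ with $n$ critical points; we denote a regular fiber by $F$. Up to isomorphism, the fibration is unchanged by Hurwitz moves $AB\leftrightarrow B^AA$ and by global conjugation, and every Lefschetz fibration arises in this way. The product of two relators gives a fiber sum. See~\cite{GS}.

If $\sigma$ is the signature of $X_W$, the invariants of the fibration are
\[
K^2(W)=3\sigma+2n,\qquad \chi(W)=(\sigma+n)/4 .
\]
Both are integers, and both are additive under fiber sums. A nonempty positive relator contains a nonseparating twist~\cite{Sm} and has $\chi\geq1$~\cite[Section 2.2]{CK}. A fiber sum of two nontrivial Lefschetz fibrations is minimal~\cite{Us}. We set
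\[
\nu(W)=K^2(W)-\chi(W).
\]

\subsection{Signatures of relations}\label{sec:sign}
By Endo and Nagami~\cite{EN}, replacing one side of a relation by the other changes the signature by an amount that depends only on the relation. Their values give the following changes.
\[
\begin{array}{l|rrrr}
\text{substitution} & n & \sigma & K^2 & \chi\\ \hline
B_1B_2B_3\to A_1A_2A_3A_4 & 1 & -1 & -1 & 0\\
S\to (C_1C_2)^6 & 11 & -7 & 1 & 1\\
DE\to (C_1C_2C_3)^4 & 10 & -6 & 2 & 1\\
1\to h_g & 8g+4 & -4g-4 & 4g-4 & g
\end{array}
\]

\subsection{Donaldson invariants}\label{sec:don}
In this subsection $4$-manifolds are closed, oriented and simply connected, with $b^+\geq 3$ odd. Let $D_X$ be the $SU(2)$ Donaldson invariant, $x$ the class of a point, and $Q$ the intersection form. If $X$ has simple type, the structure theorem of Kronheimer and Mrowka~\cite{KM} (see also~\cite[Theorem 4.1]{FS2}) says that
\[
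\DD_X(u):=D_X\big((1+\tfrac x2)e^u\big)=e^{Q(u)/2}\sum_j \beta_j\,e^{\kappa_j\cdot u},\qquad u\in H_2(X;\mathbb R).
\]
The sum is finite, the $\beta_j$ are nonzero rational numbers, and the \textit{basic classes} $\kappa_j$ are characteristic. The series $\DD_{X,w}$ twisted by an integral class $w$ is obtained by multiplying $\beta_j$ by $(-1)^{(w^2+\kappa_j\cdot w)/2}$.

Let $F\subset X$ be a surface of genus $g$ and square zero whose class is primitive. Each $\kappa_j\cdot F$ is even, and $|\kappa_j\cdot F|\leq 2g-2$ by the adjunction inequality~\cite{KM}. Define the \textit{leading coefficient}
\[
L(X,F)=\sum_{\kappa_j\cdot F=2g-2}\beta_j .
\]
It is the coefficient of $e^{(2g-2)t}$ in $\DD_X(tF)$, and its sign depends on a homology orientation. We need six known facts.

\begin{itemize}
\item[(D1)] \textbf{Denominators.} For $k,l\geq 0$ there is a positive integer $N_{k,l}$ such that $N_{k,l}\,D_X(u^kx^l)\in\Z$ for every $X$ and every $u\in H_2(X;\Z)$. This is part of the construction of the invariant; see \cite[Section 2]{KM} and \cite[Section 4]{FS2}. After one blow-up, the invariant is computed by a signed count of the points of a moduli space cut down by $k+l+1$ cohomology classes, and four times each of these classes is integral.

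\item[(D2)] \textbf{Simple type} \cite[Theorem 8.1]{KM}. If $X$ contains an embedded surface of genus $2$ and square $2$, then $X$ has simple type.

\item[(D3)] \textbf{Gluing} \cite[Theorem 9 and Corollary 13]{Mu}. Let $(X,F)$ be a connected sum of two pairs $(X_1,F_1)$ and $(X_2,F_2)$ as above along their surfaces. If all three manifolds have simple type, then
\[
L(X,F)=\pm\, 2^{7g-9}\,L(X_1,F_1)\,L(X_2,F_2).
\]
Mu\~noz states this separately for each pair of restrictions of the basic classes to the two sides; the formula above is the sum of his identities.

\item[(D4)] \textbf{Spheres} (\cite{FS1}, \cite[Theorem 4.3]{FS2}). Let $X$ have simple type, and let $\tau$ be the class of an embedded sphere of square $-k<0$. If a basic class $\kappa$ satisfies $\kappa\cdot\tau>k-2$, then $\kappa\cdot \tau=k$, and $\kappa+2\tau$ is also a basic class.

\item[(D5)] \textbf{Rational blowdown} \cite[Lemma 5.2]{FS2}. Let $X'$ be the rational blowdown of $X$ along a sphere of square $-4$ and class $\tau$. On classes supported in the complement of the sphere,
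\[
\DD_{X'}=\DD_X-\DD_{X,\tau}.
\]

\item[(D6)] \textbf{Elliptic surfaces} \cite{KM,FS2}. If $T$ is the fiber class of $E(n)$ and $n\geq2$, then $\DD_{E(n)}=e^{Q/2}\sinh^{n-2}(T)$.
\end{itemize}

\section{Fiber sums, substitutions and the leading coefficient}

\subsection{A central extension}
It is convenient to do the bookkeeping in a central extension of $\Mod(\Sigma_g)$, as in~\cite{Au,Ge}. Let $\HH$ be the monoid of positive words modulo Hurwitz moves, and let $\PP\subset\HH$ consist of the relators, including the empty word. We record three elementary properties.
\begin{itemize}
\item[(H1)] If $U$ is a subsequence of a positive word $W$, then $W=UV$ in $\HH$ for some positive word $V$. Move the letters of $U$ to the left, conjugating the letters they pass.
\item[(H2)] The elements of $\PP$ are central in $\HH$, since $WC=C^WW$.
\item[(H3)] Every mapping class is represented by a positive word in nonseparating twists. Indeed, these twists generate $\Mod(\Sigma_g)$, and a conjugate of $h_g$ expresses the inverse of each of them as such a word.
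\end{itemize}

Let $G$ be obtained from $\HH$ by inverting the central submonoid $\PP$. By (H3), every letter begins some relator, so $G$ is a group. The conjugation relations hold in $G$. In particular, disjoint twists commute in $G$, and any conjugate of a positive word is again a positive word. The kernel $\ZZ$ of $G\to\Mod(\Sigma_g)$ is central, and it is the group of fractions of $\PP$. Therefore every homomorphism from $\PP$ to an abelian group extends uniquely to $\ZZ$. This applies to $K^2$, $\chi$ and $\nu$.

Consider the following elements of $\ZZ$, with one element $\ell$ for each lantern:
\[
\ell=A_1A_2A_3A_4(B_1B_2B_3)^{-1},\quad \zeta=(C_1C_2)^6S^{-1},\quad \xi=(C_1C_2C_3)^4(DE)^{-1}.
\]
By Section~\ref{sec:sign}, the values of $(K^2,\chi)$ on them are $(-1,0)$, $(1,1)$ and $(2,1)$. Since $\ZZ$ is central, Theorem~\ref{thm:pres} has the following consequence.

\begin{lemma}\label{lem:gen}
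The group $\ZZ$ is generated by $\zeta$ and the lantern elements $\ell$.
\end{lemma}

The next lemma is a form of the commutator trick used in~\cite{Ko,BV,DKP}.

\begin{lemma}\label{lem:swap}
Let $a$ and $b$ be nonseparating curves. There is a relator $\eta\in\PP$ such that, for every $r\in\Z$, the element $\eta A^rB^{-r}\in G$ is represented by a positive word. If $a$ and $b$ are disjoint and $a\cup b$ is nonseparating, we may take $\eta$ to be a conjugate of $h_g$.
\end{lemma}

\begin{proof}
By (H3), there are a positive word $U$ with $U(a)=b$ and a positive relator $\eta=UR$. Then
\[
U^{A^r}R=A^r\,UA^{-r}U^{-1}\,\eta=\eta A^rB^{-r}.
\]
In the second case we may assume that $(a,b)=(c_1,c_3)$. The word $U=C_2C_1C_3C_2$ takes $c_1$ to $c_3$ and is a subsequence of $h_g$, so (H1) allows $\eta=h_g$.
\end{proof}

\subsection{The leading coefficient}
Call a relator \textit{admissible} if it equals $(h_g^2)^\phi\,W'$ in $\HH$ for some mapping class $\phi$ and some $W'\in\PP$. The product of an admissible relator with any relator is admissible.

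\begin{lemma}\label{lem:adm}
If $W$ is admissible, then $X_W$ is simply connected and of simple type, $b^+(X_W)\geq3$ is odd, and the class of $F$ is primitive.
\end{lemma}

\begin{proof}
We may assume that $W=h_gh_gW'$. The curves $c_i$ normally generate $\pi_1(\Sigma_g)$, so the complement of $F$ is simply connected. Hence so is $X_W$. The meridian of $F$ bounds in the complement, so some class meets $F$ once. Also $\chi_h(X_W)=\chi(W)-g+1\geq g+1$, and $b^+=2\chi_h-1$.

The last letter of the first $h_g$ and the first letter of the second are both $C_1$. Their thimbles form a sphere of square $-2$. The monodromy around the first $h_g$ is trivial, so $c_2$ sweeps out over this loop a torus of square $0$ meeting the sphere once. Smoothing the union of the sphere and two parallel copies of the torus gives a surface of genus $2$ and square $2$ (compare~\cite[Lemma 4.6]{Si}). Now apply (D2).
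\end{proof}

For admissible $W$ we put
\[
\alpha(W)=2^{7g-9}\,|L(X_W,F)| .
\]

\begin{lemma}\label{lem:mult}
The function $\alpha$ extends to a multiplicative function $\PP\to\Q_{\geq0}$, and every conjugate of $h_g$ has $\alpha=2^{3g-4}=2^{\nu(h_g)}$.
\end{lemma}

\begin{proof}
By (D3), $\alpha(W_1W_2)=\alpha(W_1)\alpha(W_2)$ for admissible $W_1$ and $W_2$.

The manifold $X_{h_g^2}$ is the double cover of $\mathbb{CP}^1\times\mathbb{CP}^1$ branched along a smooth curve of bidegree $(4,2g+2)$. It is diffeomorphic to $E(g+1)$. The two projections give the genus-$g$ fibration and the elliptic fibration, and $T\cdot F=2$; see~\cite[Chapters 7 and 8]{GS}. By (D6), $\DD(tF)=\sinh^{g-1}(2t)$. Hence $|L|=2^{1-g}$ and $\alpha(h_g^2)=2^{6g-8}$. The same value holds for the conjugates of $h_g^2$.

For any $W\in\PP$ set $\alpha(W)=\alpha(h_g^2W)/\alpha(h_g^2)$. This agrees with the previous definition when $W$ is admissible. It is multiplicative because
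\[
\alpha(h_g^2W_1)\,\alpha(h_g^2W_2)=\alpha(h_g^2)\,\alpha(h_g^2W_1W_2).
\]
Finally, $\alpha(h_g^\phi)^2=\alpha\big((h_g^2)^\phi\big)=2^{6g-8}$.
\end{proof}

\begin{lemma}\label{lem:lantern}
For every lantern there is a positive word $V$ in nonseparating twists such that
\[
W=A_1A_2A_3A_4V\qquad\text{and}\qquad W'=B_1B_2B_3V
\]
are admissible relators and $\alpha(W')=2\alpha(W)$.
\end{lemma}

\begin{proof}
In each component of the exterior of the four-holed sphere, choose disjoint curves that cut this component into a connected planar surface, and take two parallel copies of each. Call the resulting curves $a_5,\ldots,a_m$; they are nonseparating. All components of the complement of $a_1\cup\cdots\cup a_m$ are planar, and no $a_i$ has the same component on both sides. By (H3), we can choose $V=A_5\cdots A_mV_0h_g^2$, with $V_0$ a positive word in nonseparating twists, so that $W$ is a relator. Then $W$ and $W'$ are admissible.

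Since $a_1,\ldots,a_m$ are disjoint, we may place the first $m$ critical points of $X_W$ on a single fiber. The components of this fiber are embedded spheres, with classes $\tau_0,\ldots,\tau_p$. Here $\tau_i^2=-k_i$, where $k_i\geq 2$ is the number of nodes on the sphere. We let $\tau_0$ come from the four-holed sphere, so $k_0=4$. We have
\begin{equation}\label{eq:sum}
\sum_i\tau_i=F,\qquad \tau_i\cdot F=0,\qquad \sum_i(k_i-2)=2g-2 .
\end{equation}
The $\tau_i$ are linearly independent. Indeed, their intersection matrix is minus the Laplacian of a connected graph, so any linear relation among them is a multiple of $\sum\tau_i=0$, and $F\neq0$.

We claim that every basic class $\kappa$ of $X_W$ with $\kappa\cdot F=2g-2$ satisfies $\kappa\cdot\tau_i=k_i-2$ for all $i$. Suppose that $\kappa$ is a counterexample. By~\eqref{eq:sum}, $\kappa\cdot\tau_i>k_i-2$ for some $i$. By (D4), $\kappa'=\kappa+2\tau_i$ is a basic class and $\kappa'\cdot\tau_i=-k_i\neq k_i-2$. As $\kappa'\cdot F=2g-2$, the class $\kappa'$ is again a counterexample. Repeating this step gives an infinite sequence of basic classes, and they are distinct because the $\tau_i$ are independent. This is impossible, and the claim follows.

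By Endo and Gurtas~\cite{EG}, $X_{W'}$ is the rational blowdown of $X_W$ along the sphere $\tau_0$. The surgery takes place away from a regular fiber. So (D5) gives, up to an overall sign,
\[
\DD_{X_{W'}}(tF)=\sum_j\Big(1-(-1)^{(-4+\kappa_j\cdot\tau_0)/2}\Big)\beta_j\,e^{t\,\kappa_j\cdot F},
\]
where $\kappa_j$ and $\beta_j$ belong to $X_W$. If $\kappa_j\cdot F=2g-2$, then $\kappa_j\cdot\tau_0=2$ by the claim, and the factor in parentheses is $2$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
For every $W\in\PP$ we have $\alpha(W)\neq0$.
\end{lemma}

\begin{proof}
Call a letter \textit{good} if it is the first letter of a relator on which $\alpha$ does not vanish. Suppose that $W=A_1\cdots A_n$ is a relator all of whose letters are good, and choose such relators $W_i=A_iR_i$. Using (H2), insert each $W_{i+1}$ right after the letter $A_i$. This gives
\[
W_1\cdots W_n=(A_1\cdots A_n)(R_n\cdots R_1)=W\,W^* \qquad\text{in }\HH,
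\]
where $W^*=R_n\cdots R_1$ is also a relator. Hence $\alpha(W)\alpha(W^*)\neq0$.

It remains to see that every letter is good. Nonseparating twists are good by Lemma~\ref{lem:mult}. If $c$ is separating, apply Lemma~\ref{lem:lantern} to a standard lantern at $c$. The resulting relator $W'$ has only nonseparating letters, so $\alpha(W')\neq0$. The relator $W$ of that lemma begins with $C$, and $\alpha(W)=\alpha(W')/2\neq 0$.
\end{proof}

\begin{lemma}\label{lem:int}
There is a positive integer $N$, depending only on $g$, such that $N\alpha(W)\in\Z$ for every admissible $W$.
\end{lemma}

\begin{proof}
Let $X=X_W$. Since $F^2=0$, we can write
\[
\DD_X(tF)=\sum_{i=1-g}^{g-1}L_i\,e^{2it},\qquad L_{g-1}=L(X,F).
\]
Comparing Taylor coefficients, we get $D_X\big((1+\frac x2)P(F)\big)=\sum_i L_iP(2i)$ for every polynomial $P$. For $P(u)=\prod_{i=1-g}^{g-2}(u-2i)$ this reads
\[
D_X\big((1+\tfrac x2)P(F)\big)=2^{2g-2}(2g-2)!\;L(X,F).
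\]
The left side is a combination of the numbers $D_X(F^kx^l)$ with $k\leq 2g-2$ and $l\leq1$, with coefficients in $\frac12\Z$. The lemma follows from (D1).
\end{proof}

\section{Main results}\label{sec:results}

We first compute the leading coefficient and deduce the lower bound. We then turn to constructions.

\begin{theorem}\label{thm:coeff}
Let $g\geq3$. Then $\alpha(W)=2^{\nu(W)}$ for every positive relator $W$. In particular, if $W$ is admissible and $X=X_W$, then
\[
L(X,F)=\pm\,2^{\,2+c_1^2(X)-\chi_h(X)} .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:mult} and~\ref{lem:nonzero}, the function $\rho=2^{-\nu}\alpha$ extends to a homomorphism from $\ZZ$ to the multiplicative group $\Q_{>0}$. In Lemma~\ref{lem:lantern} we have $W=\ell W'$, so $\alpha(\ell)=1/2$. Since $\nu(\ell)=-1$, we get $\rho(\ell)=1$ for every lantern.

Now $\chi(\ell)=0$ and $\chi(\zeta)=1$. By Lemma~\ref{lem:gen}, it follows that $\rho(z)=\rho(\zeta)^{\chi(z)}$ for all $z\in\ZZ$. Taking $z=h_g$ and using Lemma~\ref{lem:mult} gives $\rho(\zeta)^g=1$. Hence $\rho(\zeta)=1$, and $\rho$ is trivial.

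The second statement follows from $\nu(W)=c_1^2(X)-\chi_h(X)+7(g-1)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $g\geq 3$. Every genus-$g$ Lefschetz fibration $f$ over $\Sp^2$ satisfies $K_f^2\geq\chi_f$. That is, $m_\lambda(g)\geq1$.
\end{theorem}

\begin{proof}
Let $W$ be the monodromy of $f$. For every $r\geq 1$ the relator $h_g^2W^r$ is admissible. By Theorem~\ref{thm:coeff} and Lemma~\ref{lem:int},
\[
N\cdot 2^{\,6g-8+r\,\nu(W)}
\]
is a positive integer for all $r$, where $N$ does not depend on $r$. This forces $\nu(W)\geq0$.
\end{proof}

It was shown in~\cite{CK}, by a lantern substitution, that $m_\lambda(g)$ is not attained when $g\geq3$. The next theorem is a quantitative form of this statement.

\begin{theorem}\label{thm:gap}
Let $g\geq3$. Every genus-$g$ Lefschetz fibration $f$ over $\Sp^2$ satisfies
\[
K_f^2\geq m_\lambda(g)\,(\chi_f+1).
\]
\end{theorem}

\begin{proof}
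Take a standard lantern at the curve $s$, and write it as
\[
SA_2A_3A_4=\ell\,B_1B_2B_3\qquad\text{in }G.
\]
The monodromy $W$ of $f$ contains a nonseparating twist. After a global conjugation and (H1), we may assume that $W=B_2R$ with $R$ positive. Put $\theta=\zeta\ell\, W\in\ZZ$, so that
\[
K^2(\theta)=K_f^2,\qquad \chi(\theta)=\chi_f+1 .
\]
With $R'=B_3^{-1}RB_3$ we have
\[
\theta\,B_1B_3=\zeta\ell\,B_1B_2RB_3=\zeta\ell\,B_1B_2B_3R'=(C_1C_2)^6A_2A_3A_4R' .
\]
By (H1), the right side equals $A_2A_3P$ for a positive word $P$. Thus
\[
P=\theta\,(A_2A_3)^{-1}B_1B_3 .
\]
The twists $A_2$ and $A_3$ commute with $B_1$ and $B_3$. So for each $r\geq1$ the positive word
\[
P_r=P^{B_1^{r-1}}P^{B_1^{r-2}}\cdots P^{B_1}P
\]
telescopes in $G$ to
\[
P_r=\theta^r\,\big(B_1^rA_2^{-r}\big)\big(B_3^rA_3^{-r}\big).
\]

By Lemma~\ref{lem:swap}, there are relators $\eta_1$ and $\eta_2$, independent of $r$, such that $\eta_1A_2^rB_1^{-r}$ and $\eta_2A_3^rB_3^{-r}$ are represented by positive words. Multiplying $P_r$ on the left by the first and on the right by the second, we obtain a positive relator equal to $\eta_1\eta_2\theta^r$. Its slope is
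\[
\frac{K^2(\eta_1\eta_2)+rK_f^2}{\chi(\eta_1\eta_2)+r(\chi_f+1)} .
\]
This is at least $m_\lambda(g)$ for every $r$, and it tends to $K_f^2/(\chi_f+1)$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $f:X\to\Sp^2$ be a nontrivial relatively minimal Lefschetz fibration of genus $g\geq2$ with $n$ critical points. Then
\[
K_f^2\geq\chi_f+1,\qquad\text{equivalently}\qquad 11\,\sigma(X)+7n\geq4 .
\]
In particular, $\lambda_f>1$.
\end{corollary}

\begin{proof}
For $g\geq3$, combine Theorems~\ref{thm:lower} and~\ref{thm:gap}. For $g=2$ the fibration is hyperelliptic, so $K_f^2\geq2\chi_f\geq\chi_f+1$; see~\cite{Mo}.
\end{proof}

Finally, we refine the main construction of~\cite{CK}. The method is the one used for arbitrarily long positive factorizations in~\cite{BV,DKP}.

\begin{theorem}\label{thm:upper}
Let $g\geq3$. For every integer $k\geq3g$ there is a genus-$g$ Lefschetz fibration $f:Y\to\Sp^2$ such that
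\begin{itemize}
\item[$(i)$] $\chi_f=k$ and $K_f^2=2k+6g-12$, so that $\lambda_f=2+(6g-12)/k$, and
\item[$(ii)$] $Y$ is minimal and simply connected.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r=k-3g$. The word $(C_1C_2C_3)^{4r}$ contains $C_1^rC_3^r$ as a subsequence. By (H1), there is a positive word $V$ with
\[
V=\xi^r\,C_1^{-r}C_3^{-r}D^rE^r\qquad\text{in }G .
\]
The curves $c_1,c_3,d,e$ are disjoint, and each of $c_1\cup d$ and $c_3\cup e$ is nonseparating. Lemma~\ref{lem:swap} gives positive words
\[
U_1=\eta_1C_1^rD^{-r},\qquad U_2=\eta_2C_3^rE^{-r},
\]
where $\eta_1$ and $\eta_2$ are conjugates of $h_g$. Then $U_1U_2V$ is a positive relator equal to $\eta_1\eta_2\xi^r$.

Let $f$ have monodromy $(U_1U_2V)h_g$. Then $\chi_f=3g+r$ and $K_f^2=12g-12+2r$, which proves~$(i)$. The total space is simply connected because $c_1,\ldots,c_{2g}$ are vanishing cycles. It is minimal because $f$ is a fiber sum of two nontrivial fibrations.
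\end{proof}

\section{Final remarks}

Since $n=12\chi_f-K_f^2$, Theorem~\ref{thm:lower} says that $n\leq 11\chi_f$. For a holomorphic family, $\chi_f$ and $n$ are the degrees of the Hodge class $\lambda$ and of the boundary class $\delta$. Cornalba and Harris~\cite{CH} proved that $11\lambda-\delta$ lies on the boundary of the ample cone of $\overline{\mathcal M}_g$. So this class remains nonnegative on all smooth Lefschetz fibrations over the sphere, although the slope inequality fails for them.

Corollary~\ref{cor:main} can also be read as a bound on the genus. Any nontrivial relatively minimal Lefschetz fibration of genus $g\geq2$ on $X$ satisfies
\[
7(g-1)>\chi_h(X)-c_1^2(X).
\]

The exact value of $m_\lambda(g)$ remains open for $g\geq3$. The exponent in Theorem~\ref{thm:coeff} is exact, so the argument given here cannot raise the lower bound above $1$. By Theorem~\ref{thm:gap}, the conjecture $m_\lambda(g)=2$ of~\cite{CK} holds for a given $g\geq 3$ if and only if every Lefschetz fibration of that genus satisfies $K_f^2\geq2\chi_f+2$. A single example with $K_f^2\leq2\chi_f+1$ would therefore disprove it. In genus $3$ there is no room to spare, since the hyperelliptic relator has $K^2=8$ and $\chi=3$.

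\end{document}
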